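\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}

\def\A{\mathcal{A}}
\def\U{\mathcal{U}}

\begin{document}

\title{Avoiding Rational Distances Without Forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short elementary proof of Kumar's theorem that every set of reals has a subset of full outer measure
in which no two points are at rational distance. The Gitik--Shelah theorem on forcing with ideals is replaced
by a counting argument.
\end{abstract}

\section{Introduction}

Komj\'{a}th \cite{kom} asked whether every subset of $\mathbb{R}^n$ can be thinned out, with no loss of outer
measure, to a set without rational distances. Kumar \cite{kum} proved that this is possible for $n=1$. His proof
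rests on a theorem of Gitik and Shelah \cite{GS2}: forcing with a $\sigma$-ideal is never isomorphic to the product
of Cohen and random forcing. Michalski \cite{mic} later derived Kumar's result in a few lines from a consequence
of that theorem \cite{GS1,GS2}, namely that countably many sets of reals always have pairwise disjoint subsets
of full outer measure. This leaves all the difficulty in the disjoint refinement, which is again obtained from
the theory of forcing with ideals; see also \cite[Chapter 54]{fre}. Kumar and Shelah \cite{KS}, also using
forcing, extended the result from the cosets of $\mathbb{Q}$ to arbitrary partitions into countable sets.
Here we prove Kumar's theorem from scratch, including the disjoint refinement. Apart from the axiom of choice and
basic properties of outer measure, we use only Fubini's theorem and the first Borel--Cantelli lemma.

The contribution of this note is the direct proof of Lemma 3.2. The reduction to disjoint refinements is
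Michalski's. Section 2 is classical, and the steps of exhaustion and recursion occur in \cite{kum} as well.
The proof of Lemma 3.2 was suggested by the Gitik--Shelah method of comparing cardinal invariants across a generic
ultrapower, together with the work of Cicho\'{n} and Pawlikowski \cite{CP} on how adding a Cohen real affects the
covering number of the null ideal. The coding of null sets by sequences is familiar from Bartoszy\'{n}ski \cite{bar}.
No result from these papers is assumed.

\section{A theorem of Luzin}

We write $\mu$ and $\mu^*$ for Lebesgue measure and outer measure. An \emph{envelope} of $A\subseteq\mathbb{R}$
is a measurable $F\supseteq A$ such that all measurable subsets of $F\setminus A$ are null. Every set $A$ has an
envelope, and $\mu^*$ is a countably additive measure on the $\sigma$-algebra
$\{A\cap E : E \text{ measurable}\}$ of subsets of $A$.

A set $B\subseteq A$ is \emph{full} in $A$ if $A\cap E$ is null for every measurable $E$ that misses $B$.
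Equivalently, $A$ and $B$ have a common envelope; in particular $\mu^*(B)=\mu^*(A)$. Fullness is transitive and
translation invariant. If $B_j$ is full in $A_j$ for countably many $j$, then $\bigcup_j B_j$ is full in
$\bigcup_j A_j$.

\begin{defn}
Let $\A$ be a family of sets of reals. A set $B$ is \emph{$\A$-thin} if $A\setminus B$ is full in $A$ for all
$A\in\A$. In other words, whenever $A\in\A$, $E$ is measurable and $A\cap E\subseteq B$, the set $A\cap E$ is null.
\end{defn}

\begin{lem}
If every non-null subset of $X$ has a non-null $\A$-thin subset, then some $\A$-thin set is full in $X$.
\end{lem}

\begin{proof}[Proof of Lemma 2.2]
Take a maximal family of pairs $(B_j,F_j)$ in which $B_j\subseteq X$ is non-null and $\A$-thin, $F_j$ is an envelope
of $B_j$, and the $F_j$ are pairwise disjoint. The family is countable. By maximality and the hypothesis,
$X\setminus\bigcup_j F_j$ is null. Put $B=\bigcup_j B_j$, and let $E$ be measurable. If $E$ misses $B$, then each
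$E\cap F_j$ is null, so $X\cap E$ is null. If $A\in\A$ and $A\cap E\subseteq B$, then each $A\cap E\cap F_j$ lies in
$B_j$ and is therefore null, so $A\cap E$ is null. Thus $B$ is full in $X$ and $\A$-thin.
\end{proof}

The next theorem is due to Luzin \cite{luz} for two pieces and to Sierpi\'{n}ski for infinitely many
(see \cite{GL}). We include the standard argument.

\begin{thm}
Every $A\subseteq[0,1)$ is the union of an infinite sequence of pairwise disjoint sets, each full in $A$.
\end{thm}

\begin{proof}[Proof of Theorem 2.3]
It suffices to show that every non-null $Z\subseteq A$ has a non-null $\{A\}$-thin subset. Indeed, Lemma 2.2 then
splits $A$ into two full subsets. We keep one, split the other, and so on, and add any leftover points to the first piece.

Suppose that $Z$ is a counterexample. Passing to a non-null subset of least cardinality, we may assume that $Z$ has
a well-ordering $\preceq$ in which every set $\{y: y\preceq x\}$ is null.

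Let $W\subseteq Z$, and let $F$ be an envelope of $Z\setminus W$. If $E$ is measurable and $A\cap E\subseteq W\cap F$,
then $E$ misses $Z\setminus W$, so $E\cap F$ is null, and hence so is $A\cap E$. Thus $W\cap F$ is $\{A\}$-thin, and
therefore null. It follows that $W=(Z\setminus F)\cup(W\cap F)$ is the intersection of $Z$ with a measurable set.
So $\mu^*$ is a measure on all subsets of $Z$, of total mass $c=\mu^*(Z)>0$.

For $x\in Z$ choose an open $G_x\supseteq\{y: y\preceq x\}$ with $\mu(G_x)<c/2$. The set
\[
H=\{(x,y)\in Z^2: y\in G_x\}=\bigcup_J\,\{x\in Z: J\subseteq G_x\}\times(Z\cap J),
\]
where $J$ ranges over the open intervals with rational endpoints, is measurable for the product measure on $Z^2$.
Its section at a fixed $x$ has measure less than $c/2$. Its section at a fixed $y$ contains every $x\succeq y$,
so it has measure $c$. Fubini's theorem gives $c^2\le c^2/2$, a contradiction.
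\end{proof}

\section{The main result}

\begin{thm}
Every $X\subseteq\mathbb{R}$ has a full subset $Y$ such that $y-y'$ is irrational for all distinct $y,y'\in Y$.
\end{thm}

\noindent\emph{Proof of Theorem 3.1.}
Let $V\subseteq[0,1)$ contain exactly one point of each coset of $\mathbb{Q}$. Enumerate $\mathbb{Q}$ as
$q_1,q_2,\dots$ and put $A_i=\{v\in V: v+q_i\in X\}$, so that $X=\bigcup_i(A_i+q_i)$. It is enough to find pairwise
disjoint sets $B_i$ with $B_i$ full in $A_i$. For then $Y=\bigcup_i(B_i+q_i)$ is full in $X$, and $Y$ meets each
coset $v+\mathbb{Q}$ at most once, because $v$ lies in at most one $B_i$. The sets $B_i$ will come from the next lemma.

\begin{lem}
Let $\A=\{A_1,A_2,\dots\}$ be any countable family of subsets of $[0,1)$. Then every non-null $Z\subseteq[0,1)$ has a
non-null $\A$-thin subset.
\end{lem}

\noindent\emph{Proof of Lemma 3.2.}
Let $\kappa$ be the least number of null sets needed to cover $Z$, and let $\langle N_\beta:\beta<\kappa\rangle$ be
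such a cover. Note that $\kappa$ is uncountable. Assuming that the lemma fails for $Z$, we will divide the $N_\beta$
into countably many groups, each with null union.

For $n\ge1$, let $\U_n$ be the countably infinite family of those finite unions of open intervals with rational
endpoints that have measure less than $4^{-n}$. For each $\beta<\kappa$ choose $U^\beta_n\in\U_n$, $n\ge1$, so that
\begin{equation}\label{code}
\text{every point of $N_\beta$ lies in $U^\beta_n$ for infinitely many $n$.}
\end{equation}
To do this, take a sequence of such intervals, of finite total length, that covers each point of $N_\beta$ infinitely
often. Discard an initial segment and cut the rest into consecutive finite blocks, the $n$th of total length less
than $4^{-n}$.

Let $S_n$ be the countably infinite set of all subsets of $\U_n$ with exactly $2^n$ elements. The sets
$A_1,\dots,A_n$ cut $[0,1)$ into finitely many cells. By Theorem 2.3, each cell can be partitioned into full subsets
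indexed by $S_n$. Let $s_n(x)\in S_n$ be the index of the piece containing $x$. Since each of $A_1,\dots,A_n$ is a
union of cells,
\begin{equation}\label{colour}
\{x\in A_i: s_n(x)=s\}\text{ is full in $A_i$ whenever $i\le n$ and $s\in S_n$.}
\end{equation}

\begin{claim}
For each $x\in Z$ we can choose $g_n(x)\in s_n(x)$, $n\ge1$, so that for every $\beta<\kappa$ with
$x\notin\bigcup_{\alpha\le\beta}N_\alpha$, we have $g_n(x)\ne U^\beta_n$ for all large $n$.
\end{claim}

\begin{proof}[Proof of Claim 3.3]
Fix $x$, and fix $\gamma<\kappa$ with $x\in N_\gamma$. Only ordinals $\beta<\gamma$ need attention. For each $n$,
divide $[0,1)$ into $2^n$ equal intervals and label them bijectively with the members of $s_n(x)$. Let $h_n(z)$ be the
label of the interval containing $z$. The set $\{z: h_n(z)=U^\beta_n\}$ has measure at most $2^{-n}$, so by the
Borel--Cantelli lemma
\[
M_\beta=\{z\in[0,1): h_n(z)=U^\beta_n\text{ for infinitely many }n\}
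\]
is null. Fewer than $\kappa$ null sets cannot cover $Z$, so there is a $z\in Z\setminus\bigcup_{\beta<\gamma}M_\beta$.
Put $g_n(x)=h_n(z)$.
\end{proof}

For $\beta<\kappa$ and $m\ge1$, let
\[
D(\beta,m)=\{x\in Z: g_n(x)\ne U^\beta_n\text{ for all }n\ge m\}.
\]
For fixed $\beta$ these sets increase with $m$. By Claim 3.3 their union contains
$Z\setminus\bigcup_{\alpha\le\beta}N_\alpha$, which is non-null by the minimality of $\kappa$. So some $D(\beta,m)$
is non-null.

Now suppose that no non-null subset of $Z$ is $\A$-thin. Then this $D(\beta,m)$ contains a non-null set of the form
$A_i\cap E_\beta$ with $E_\beta$ measurable. Increasing $m$ if necessary, we have
\begin{equation}\label{witness}
i\le m,\qquad A_i\cap E_\beta\subseteq D(\beta,m),\qquad \mu^*(A_i\cap E_\beta)\ge 1/m.
\end{equation}
Fix such an $E_\beta$ for every $\beta$, and let $\Gamma(i,m)$ be the set of $\beta$ for which \eqref{witness} holds.
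These countably many sets cover $\kappa$.

\begin{claim}
If $n\ge m$, then the family $\{U^\beta_n:\beta\in\Gamma(i,m)\}$ has at most $m2^n$ members.
\end{claim}

\begin{proof}[Proof of Claim 3.4]
Let $\Delta\subseteq\Gamma(i,m)$ be a finite set on which $\beta\mapsto U^\beta_n$ is injective. Take any $2^n$ elements
of $\Delta$. Let $s\in S_n$ consist of the corresponding sets $U^\beta_n$, and let $E$ be the intersection of the
corresponding sets $E_\beta$. If $x\in A_i\cap E$, then $g_n(x)\notin s$ by \eqref{witness}. Since $g_n(x)\in s_n(x)$,
this forces $s_n(x)\ne s$. So $E$ misses the full subset of $A_i$ in \eqref{colour}, and $A_i\cap E$ is null.

Thus almost every point of $A_i$ lies in fewer than $2^n$ of the sets $E_\beta$, $\beta\in\Delta$. Integrating the sum
of their indicator functions over $A_i$, with respect to $\mu^*$, gives
\[
\frac{|\Delta|}{m}\le\sum_{\beta\in\Delta}\mu^*(A_i\cap E_\beta)\le 2^n\mu^*(A_i)\le 2^n.\qedhere
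\]
\end{proof}

Fix $i$ and $m$. By Claim 3.4, the open set $W_n=\bigcup_{\beta\in\Gamma(i,m)}U^\beta_n$ has measure at most
$m2^n4^{-n}=m2^{-n}$ for $n\ge m$. By \eqref{code}, every point of $\bigcup_{\beta\in\Gamma(i,m)}N_\beta$ lies in
infinitely many $W_n$, so this union is null by the Borel--Cantelli lemma. But countably many such unions cover $Z$,
which is not null. This contradiction proves Lemma 3.2.\qed

\medskip

We return to the sets $A_i$ of Theorem 3.1 and choose $B_1,B_2,\dots$ recursively. Suppose that $B_j$ has been chosen
for $j<k$, and that $A_i'=A_i\setminus\bigcup_{j<k}B_j$ is full in $A_i$ for every $i$; this is trivial for $k=1$.
By Lemmas 3.2 and 2.2 there is a set $B_k$, full in $A_k'$, which is $\{A_1',A_2',\dots\}$-thin. Then $B_k$ is disjoint
from the earlier $B_j$ and is full in $A_k$. Moreover, each $A_i'\setminus B_k$ is full in $A_i'$, hence in $A_i$,
so the recursion continues. This proves Theorem 3.1.\qed

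\end{document}
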